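# A short proof of the message–key inner bound for state-dependent wiretap channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunin, Goldfeld, Permuter, Shamai, Cuff and Piantanida gave an inner bound on the semantic-security message–key capacity region of the wiretap channel with non-causal state at the encoder. We prove their theorem from one elementary second-moment estimate and a union bound. No soft-covering lemma or other coding theorem is invoked. We also treat a boundary case that the original argument does not reach, and we lower the cardinality bounds.

## 1. The theorem

All alphabets are finite and logarithms are binary. The states $S_1,\dots,S_n$ are i.i.d. with law $W_S$, which we may assume has full support. The channel $W(y,z|s,x)$ is memoryless.

An $(n,R_M,R_K)$-code has $\lfloor 2^{nR_M}\rfloor$ messages and $\lfloor 2^{nR_K}\rfloor$ keys. Its randomized encoder sees the state sequence $\mathbf S$ and an independent message $M$, and produces an input $\mathbf X$ and a key $K$. The decoder estimates $(M,K)$ from $\mathbf Y$. The eavesdropper sees $\mathbf Z$.

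A rate pair is *achievable* if there are codes for which

$$
\max_m \Pr[(\hat M,\hat K)\ne(m,K)\mid M=m],\qquad
\max_m\|P_{K|M=m}-\mathrm{unif}\|_{\rm TV},\qquad
\max_{p_M} I(M,K;\mathbf Z) \tag{1}
$$

all tend to $0$ as $n\to\infty$. The region $\mathcal C_{\rm Sem}$ is the closed convex hull of the achievable pairs.

Call a joint law *admissible* if it has the form $q=W_S\,q_{UVX|S}\,W_{YZ|SX}$. Write $T=(U,V)$ and

$$
\begin{aligned}
A&=I(T;Y)-I(T;S),\\
B_1&=I(V;Y|U)-I(V;Z|U),\\
B_2&=I(T;Y)-I(V;Z|U)-I(U;S),
\end{aligned}
$$

and put $B=\min\{B_1,B_2\}$. Define

$$
\mathcal R(q)=\{(R_M,R_K)\in\mathbb R_+^2:\ R_M\le A,\ \ R_M+R_K\le B\}.
$$

**Theorem.** *For every admissible $q$, we have $\mathcal R(q)\subseteq\mathcal C_{\rm Sem}$. With $d=|\mathcal S||\mathcal X|$, the union $\bigcup_q\mathcal R(q)$ is unchanged by the restrictions $|\mathcal U|\le d+2$ and $|\mathcal V|\le d+1$.*

This is Theorem 1 of [1], where the cardinality bounds are $d+5$ and $d^2+5d+3$.

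## 2. Previous work and what is new

Prabhakaran, Eswaran and Ramchandran [4] proved the bound for $U$ independent of $S$, under weak secrecy. Goldfeld, Cuff and Permuter [2] proved the case $R_K=0$ under semantic security. Anshu, Hayashi and Warsi [5] obtained the same message rate for quantum channels and uniform messages, using a superposition codebook and two resolvability lemmas.

The full theorem is due to Bunin et al. [1], and Han and Sasaki [6] build on it. The proof in [1] is the only one I know of. It has six lemmas, most of whose proofs are deferred to [2]. The table compares it with the proof below.

| Task | Proof in [1] | This proof |
|---|---|---|
| Match the state law | Strong soft covering for superposition codes [2] | Lemma 1, twice |
| Hide message and key | Heterogeneous strong soft covering [3] | Lemma 1, once |
| Handle every message | Doubly exponential concentration, a selection lemma, expurgation | One expurgation |
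| Choose auxiliary rates | Fourier–Motzkin elimination | The explicit choice (4) |

The contributions are these.

1. **A short, self-contained proof** (Sections 3 and 4). The code is a random subset of all sequences, and it acts on the i.i.d. law as a product $\alpha\beta$ of independent weights of mean one. The identity $\alpha\beta-1=(\alpha-1)+\alpha(\beta-1)$ splits the fluctuation into two orthogonal families. A single one-layer estimate then handles both layers and secrecy.
2. **The case $A=0$** (Section 5). The rate conditions of Lemmas 1 and 3 in [1] together force $R_M<A$, so they cannot hold when $A=0$. Taking closures does not always help. For example, if $Y=S$ and $Z$ is constant, then $A=0$ for every $q$, yet the theorem asserts the key rate $H(S)$.
3. **Smaller cardinality bounds**, with proof (Section 6).

The individual tools have known sources. Encoding by conditioning an i.i.d. law on a random bin comes from Renes and Renner [7], Yassaee, Aref and Gohari [8], and Muramatsu [9]. We do not need the multi-source binning theorem of [8] or its shared-randomness protocol. Lemma 1 is the calculation behind privacy amplification [10], stated for orthogonal weights. Expurgation is a known route to semantic security [11, 12]. Conceding $\mathbf U$ to the eavesdropper follows [2]. Section 5 uses the classical double Markovity argument (see [13]), which we prove in place.

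The method of [1] also shows that a random codebook is insecure with only doubly exponentially small probability. That is not part of the theorem, and we do not reprove it.

## 3. Two elementary lemmas

Call a quantity *negligible* if it is $O(2^{-cn})$ for some $c>0$. Bold letters are sequences of length $n$, and $q$ applied to sequences is the product law.

For any pair $(F,G)$ of finite random variables with law $q$, and any $\delta>0$, Hoeffding's inequality shows that

$$
q\Big\{\big|-\tfrac1n\log q(\mathbf F|\mathbf G)-H(F|G)\big|>\delta\Big\}\ \text{ is negligible.} \tag{2}
$$

**Lemma 1.** *Let $r<H(F|G)$. Let $\zeta(\mathbf f)$, $\mathbf f\in\mathcal F^n$, be real random variables with*

$$
\mathbb E[\zeta(\mathbf f)\zeta(\mathbf f')]=0\quad(\mathbf f\neq\mathbf f'),\qquad
\mathbb E|\zeta(\mathbf f)|\le2,\qquad
\mathbb E[\zeta(\mathbf f)^2]\le 2^{nr+1}.
$$

*Then $\mathbb E\sum_{\mathbf g}\big|\sum_{\mathbf f}\zeta(\mathbf f)q(\mathbf f,\mathbf g)\big|$ is negligible, with constants depending only on $q$ and $r$.*

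*Proof.* Fix $r<r'<H(F|G)$. By (2), the pairs with $q(\mathbf f|\mathbf g)>2^{-nr'}$ have negligible total mass, and they contribute at most twice that mass. Let $\sum'$ run over the other pairs. For each $\mathbf g$, Cauchy–Schwarz and orthogonality give

$$
\mathbb E\Big|{\sum_{\mathbf f}}'\zeta(\mathbf f)q(\mathbf f,\mathbf g)\Big|
\le\Big(2^{nr+1}{\sum_{\mathbf f}}'q(\mathbf f,\mathbf g)^2\Big)^{1/2}
\le \sqrt2\;2^{-n(r'-r)/2}\,q(\mathbf g).
$$

Sum over $\mathbf g$. ∎

For a code, let $P_m$ be the law given $M=m$, and let $L=\lfloor2^{nR_K}\rfloor$ be the number of keys.

**Lemma 2.** *Suppose that for a sequence of $(n,R_M,R_K)$-codes there are functions $Q$ on $\mathcal Z^n$ and a negligible $\varepsilon$ such that*

$$
\sum_{k,\mathbf z}\big|P_m(k,\mathbf z)-Q(\mathbf z)/L\big|\le\varepsilon\qquad\text{for every }m.
$$

*Then the last two quantities in (1) are negligible.*

*Proof.* Taking $m=1$ and summing out $k$ gives $\sum_{\mathbf z}|P_1(\mathbf z)-Q(\mathbf z)|\le\varepsilon$. So every $P_m(k,\mathbf z)$ is within total variation $\varepsilon$ of the probability law $P_1(\mathbf z)/L$. This bounds the second quantity in (1). It also shows that, for every $p_M$, the law of $(M,K,\mathbf Z)$ is within total variation $\varepsilon$ of a law under which $(M,K)$ and $\mathbf Z$ are independent.

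If two laws on a set $\Omega$ are within total variation $\varepsilon\le\frac12$, their entropies differ by at most $h_2(\varepsilon)+\varepsilon\log|\Omega|$, where $h_2$ is the binary entropy. This is Fano's inequality applied to an optimal coupling. Using it for the three entropies in the mutual information gives

$$
I(M,K;\mathbf Z)\le 3h_2(\varepsilon)+3\varepsilon n\,(R_M+R_K+\log|\mathcal Z|),
$$

which is negligible. ∎

## 4. The coding argument

**Proposition.** *If $R_M,R_K\ge0$, $R_M<A$ and $R_M+R_K<B$, then there are $(n,R_M,R_K)$-codes for which all three quantities in (1) are negligible.*

### Parameters

Put $h=\min\{H(U|S),H(U|Y)\}$. Since $B_1=H(V|U,Z)-H(V|U,Y)$ and $B_2-B_1=H(U|S)-H(U|Y)$, we have

$$
A=H(T|S)-H(T|Y),\qquad B=H(V|U,Z)-H(T|Y)+h. \tag{3}
$$

Choose $\delta>0$ with $R_M+3\delta<A$ and $R_M+R_K+3\delta<B$, and set

$$
a=\max\{h-\delta,0\},\qquad b=H(T|Y)-h+3\delta. \tag{4}
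$$

As $h-\delta\le a\le h$, the definition of $h$ and (3) give

$$
a=0\ \text{ or }\ a<H(U|S),\qquad\qquad a+b+R_M<H(T|S), \tag{5}
$$

$$
b+R_M+R_K<H(V|U,Z), \tag{6}
$$

$$
b\ge H(V|U,Y)+2\delta,\qquad\qquad a+b\ge H(T|Y)+2\delta. \tag{7}
$$

These three lines are used in Steps 1, 2 and 3, respectively.

### The code

We start with $N=2\lfloor2^{nR_M}\rfloor$ messages, twice as many as needed. Make the following choices, all independently.

- Mark each $\mathbf u\in\mathcal U^n$ with probability $2^{-na}$.
- Mark each pair $\mathbf t=(\mathbf u,\mathbf v)\in\mathcal U^n\times\mathcal V^n$ with probability $2^{-nb}$.
- Give each $\mathbf t$ a uniform label $(\mu(\mathbf t),\kappa(\mathbf t))\in\{1,\dots,N\}\times\{1,\dots,L\}$.

Call $\mathbf t=(\mathbf u,\mathbf v)$ a *codeword* if both $\mathbf u$ and $\mathbf t$ are marked. Let $\mathcal C_m$ be the set of codewords with $\mu(\mathbf t)=m$. In the rest of this section, $\mathbb E$ and $\Pr$ refer to these random choices.

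**Encoder.** Given $m$ and $\mathbf s$, draw $(\mathbf t,\mathbf x)$ from $q(\mathbf t,\mathbf x|\mathbf s)$ conditioned on $\mathbf t\in\mathcal C_m$. If $q(\mathcal C_m|\mathbf s)=0$, omit the conditioning. Send $\mathbf x$ and take $\kappa(\mathbf t)$ as the key.

**Decoder.** Given $\mathbf y$, form the list

$$
\Lambda(\mathbf y)=\big\{\mathbf t:\ q(\mathbf t|\mathbf y)\ge2^{-n(H(T|Y)+\delta)},\ \ q(\mathbf v|\mathbf u,\mathbf y)\ge2^{-n(H(V|U,Y)+\delta)}\big\}.
$$

If it contains exactly one codeword, output that codeword's label. Otherwise output $(1,1)$.

### The code as a random weight

Define

$$
\begin{aligned}
\alpha(\mathbf u)&=2^{na}\,\mathbb 1\{\mathbf u\text{ marked}\},\\
\beta_m(\mathbf t)&=2^{nb}N\,\mathbb 1\{\mathbf t\text{ marked},\ \mu(\mathbf t)=m\},\\
\beta_{mk}(\mathbf t)&=L\,\beta_m(\mathbf t)\,\mathbb 1\{\kappa(\mathbf t)=k\}.
\end{aligned}
$$

Each is an indicator divided by its probability. So each has mean $1$, and their second moments are $2^{na}$, $2^{nb}N$ and $2^{nb}NL$. The $\alpha$'s are independent of the $\beta$'s.

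For $\omega=(\mathbf s,\mathbf t,\mathbf x,\mathbf y,\mathbf z)$, put

$$
\pi_m(\omega)=\alpha(\mathbf u)\beta_m(\mathbf t)\,q(\omega)
=\frac{\mathbb 1\{\mathbf t\in\mathcal C_m\}}{\Pr[\mathbf t\in\mathcal C_m]}\,q(\omega). \tag{8}
$$

This is a nonnegative measure, not necessarily of total mass one. We show that it is close to the true law $P_m$, and then check secrecy and decoding under $\pi_m$. All bounds are uniform in $m$.

### Step 1: $\pi_m$ is close to $P_m$

By the definition of the encoder,

$$
\pi_m(\omega)=\pi_m(\mathbf s)\,P_m(\mathbf t,\mathbf x,\mathbf y,\mathbf z|\mathbf s).
$$

This holds also when $\pi_m(\mathbf s)=0$. Since $P_m(\mathbf s)=q(\mathbf s)$, it follows that

$$
\|\pi_m-P_m\|_1=\sum_{\mathbf s}|\pi_m(\mathbf s)-q(\mathbf s)|.
$$

Now write

$$
\pi_m(\mathbf s)-q(\mathbf s)
=\sum_{\mathbf u}\big(\alpha(\mathbf u)-1\big)q(\mathbf u,\mathbf s)
+\sum_{\mathbf t}\alpha(\mathbf u)\big(\beta_m(\mathbf t)-1\big)q(\mathbf t,\mathbf s).
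$$

The coefficients in the first sum are independent and centered. Those in the second sum are independent and centered given $\alpha$. So each family is orthogonal. The first absolute moments are at most $2$, and the second moments are at most $2^{na}$ and $2^{n(a+b+R_M)+1}$, respectively.

If $a=0$, the first sum vanishes. Otherwise, by (5), Lemma 1 applies to it with $(F,G)=(U,S)$. Again by (5), Lemma 1 applies to the second sum with $(F,G)=(T,S)$. Hence $\mathbb E\|\pi_m-P_m\|_1$ is negligible.

### Step 2: secrecy

Let $Q(\mathbf z)=\sum_{\mathbf u}\alpha(\mathbf u)q(\mathbf u,\mathbf z)$. This need not be close to $q(\mathbf z)$. What matters is that it does not depend on $m$ or $k$. The image of $\pi_m$ under $\omega\mapsto(\kappa(\mathbf t),\mathbf z)$ satisfies

$$
\pi_m(k,\mathbf z)-\frac{Q(\mathbf z)}L
=\frac1L\sum_{\mathbf u}\alpha(\mathbf u)\sum_{\mathbf v}\big(\beta_{mk}(\mathbf u,\mathbf v)-1\big)q(\mathbf u,\mathbf v,\mathbf z).
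$$

Since $\alpha$ is nonnegative, has mean $1$ and is independent of $\beta_{mk}$,

$$
\mathbb E\sum_{k,\mathbf z}\Big|\pi_m(k,\mathbf z)-\frac{Q(\mathbf z)}L\Big|
\le\frac1L\sum_k\mathbb E\sum_{\mathbf u,\mathbf z}\Big|\sum_{\mathbf v}\big(\beta_{mk}(\mathbf u,\mathbf v)-1\big)q(\mathbf u,\mathbf v,\mathbf z)\Big|.
$$

For each $k$, the variables $\beta_{mk}(\mathbf t)-1$ are independent and centered. Their first absolute moments are at most $2$, and their second moments are at most $2^{n(b+R_M+R_K)+1}$. Take $F=T$ and $G=(U,Z)$, so that $H(F|G)=H(V|U,Z)$. By (6) and Lemma 1, the right side is negligible.

### Step 3: decoding

Let $\mathcal E_m$ be the set of $\omega$ for which the decoder's output differs from $(m,\kappa(\mathbf t))$. By (8),

$$
\mathbb E\,\pi_m(\mathcal E_m)=\sum_\omega q(\omega)\Pr[\omega\in\mathcal E_m\mid \mathbf t\in\mathcal C_m].
$$

By (2), the terms with $\mathbf t\notin\Lambda(\mathbf y)$ have negligible total mass. In the other terms, an error requires a second codeword $\mathbf t'=(\mathbf u',\mathbf v')$ in $\Lambda(\mathbf y)$. Condition on $\mathbf t\in\mathcal C_m$.

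- The list has at most $2^{n(H(V|U,Y)+\delta)}$ entries $\mathbf t'\ne\mathbf t$ with $\mathbf u'=\mathbf u$. Each is a codeword with probability $2^{-nb}$.
- The list has at most $2^{n(H(T|Y)+\delta)}$ entries with $\mathbf u'\neq\mathbf u$. Each is a codeword with probability $2^{-n(a+b)}$.

By (7), a second codeword exists with probability at most $2\cdot2^{-n\delta}$. So $\mathbb E\,\pi_m(\mathcal E_m)$ is negligible.

### Step 4: keep half of the messages

Let

$$
\Delta_m=P_m(\mathcal E_m)+\sum_{k,\mathbf z}\big|P_m(k,\mathbf z)-Q(\mathbf z)/L\big|.
$$

Replacing $P_m$ by $\pi_m$ changes this by at most $2\|\pi_m-P_m\|_1$. So Steps 1–3 give a negligible $\varepsilon$ with $\mathbb E\Delta_m\le\varepsilon$ for all $m$.

Fix marks and labels with $\frac1N\sum_m\Delta_m\le\varepsilon$. At least $N/2=\lfloor2^{nR_M}\rfloor$ messages have $\Delta_m\le2\varepsilon$. Keep that many of them and renumber them. Where the decoder would output a discarded message, let it output any kept one.

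Every kept message has error probability at most $2\varepsilon$. Lemma 2 shows that the other two quantities in (1) are negligible. This proves the Proposition. ∎

## 5. The boundary

We now show that $\mathcal R(q)\subseteq\mathcal C_{\rm Sem}$ for every admissible $q$. If $A<0$ or $B\le0$, then $\mathcal R(q)\subseteq\{(0,0)\}$ and there is nothing to prove. If $A,B>0$, every point of $\mathcal R(q)$ is a limit of points covered by the Proposition.

There remains the case $A=0<B$. It suffices to achieve $(0,R_K)$ for each $0\le R_K<B$.

**Case 1: the input can affect $Y$.** Suppose that $W_{Y|SX}(\cdot|s^*,x_0)\ne W_{Y|SX}(\cdot|s^*,x_1)$ for some $s^*,x_0,x_1$. Define $q'$ as follows. Take $U$ constant and $V$ a fair bit independent of $S$. Set $X=x_V$ if $S=s^*$, and $X=x_0$ otherwise. Then $A(q')=I(V;Y)>0$.

Let $J$ be a Bernoulli$(\lambda)$ variable independent of $S$. Define $q_\lambda$ by using $q'$ when $J=1$ and $q$ when $J=0$, with $(J,U)$ in the role of $U$. For $\lambda>0$, the chain rule gives

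$$
A(q_\lambda)=I(J;Y)+\lambda A(q')+(1-\lambda)A(q)>0.
$$

By continuity, $B(q_\lambda)\to B(q)$ as $\lambda\to0$. So for small $\lambda$, the Proposition applied to $q_\lambda$ achieves $(0,R_K)$.

**Case 2: the input cannot affect $Y$.** Now $I(T;Y|S)=0$, and so

$$
I(T;S|Y)=I(T;S)-I(T;Y)=-A=0.
$$

Hence, whenever $q(s,y)>0$,

$$
q_{T|S=s}=q_{T|S=s,Y=y}=q_{T|Y=y}.
$$

Let $\Gamma$ be this conditional law of $T$, viewed as a random variable with finitely many values. It is a function of $S$ and, almost surely, a function of $Y$. It determines the law of $T$ given $Y$, so $I(T;Y|\Gamma)=0$. Thus $I(V;Y|U,\Gamma)=0$, and

$$
B\le B_1\le I(V;\Gamma|U)-I(V;Z|U)\le I(V;\Gamma|U,Z)\le H(\Gamma|Z).
$$

Let the encoder draw each $X_i$ independently from $q_{X|S}(\cdot|S_i)$. Both legitimate parties know $\boldsymbol\Gamma$, so they agree without error on $K=\kappa(\boldsymbol\Gamma)$ for any map $\kappa$ into $\{1,\dots,L\}$. Choose this map uniformly at random. Then

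$$
P(k,\mathbf z)-\frac{q(\mathbf z)}L
=\frac1L\sum_{\boldsymbol\gamma}\big(L\,\mathbb 1\{\kappa(\boldsymbol\gamma)=k\}-1\big)\,q(\boldsymbol\gamma,\mathbf z).
$$

Since $R_K<H(\Gamma|Z)$, Lemma 1 applies for each $k$. So the expected $\ell^1$ norm of the left side is negligible. Fix a map $\kappa$ that does at least as well as the expectation, and apply Lemma 2. ∎

## 6. Cardinalities

We use a basic fact of linear programming. On a nonempty bounded set of nonnegative vectors defined by $j$ linear equations, a linear function has a maximizer with at most $j$ nonzero coordinates.

Fix an admissible $q$. We change the weights $q(u)$ and $q(v|u)$, keeping the laws $q(s,x|u,v)$, the marginal $q(s,x)$ and the channel fixed. The result is again admissible, and $c=H(Y)-H(S)$ is unchanged. We have

$$
\begin{aligned}
A-c&=H(S|U,V)-H(Y|U,V),\\
B_1&=H(Y|U)-H(Z|U)+H(Z|U,V)-H(Y|U,V),\\
B_2-B_1-c&=H(S|U)-H(Y|U).
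\end{aligned}
$$

First vary the weights $q(u)$. All three right sides are linear in them. Maximize the first while fixing the other two and $q(s,x)$. These are $d+2$ equations, and they force the weights to sum to one. So $d+2$ values of $U$ suffice.

Next, for each remaining $u$, vary the weights $q(v|u)$. Maximize $H(S|V,U=u)-H(Y|V,U=u)$ while fixing $q(s,x|u)$ and $H(Z|V,U=u)-H(Y|V,U=u)$. These are $d+1$ equations, so $d+1$ values of $V$ suffice for each $u$. Relabel them within $\{1,\dots,d+1\}$, separately for each $u$. This changes none of the entropies above.

Neither step decreases $A$ or changes $B_1$ or $B_2$. So the new region contains $\mathcal R(q)$, and the Theorem is proved. ∎

If one wants $U$ to be a function of $V$, one can replace $V$ by $(U,V)$. This takes at most $d^2+3d+2$ values, still within the bound of [1].
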